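# Exact rates of relaxation and synchronization in photoconductors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

How fast a photoconductor forgets its initial state limits its speed as a detector, and also decides whether two such devices can be synchronized. The answer depends on the traps and on the light. We study it for the rate equations of Serfaty and Joshi [1], extended from one trap level to $N$ levels and to a time-dependent generation rate $G(t)\ge0$. The densities of free electrons $n$, trapped electrons $m_i$ and holes $p$ obey

$$
\begin{aligned}
\dot n&=G-c_1n-\sum_i\big[A_in(N_i-m_i)-\gamma_im_i\big],\\
\dot m_i&=A_in(N_i-m_i)-\gamma_im_i-\delta_im_ip,\\
\dot p&=G-c_2p-\sum_i\delta_im_ip .
\end{aligned}\tag{1}
$$

Here $c_1,c_2$ are the loss rates of the free carriers. Level $i$ has density $N_i$, capture coefficient $A_i$, emission rate $\gamma_i$ and recombination coefficient $\delta_i$. We measure time in units of $1/c_1$ and densities in any unit $n_0$, and put

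$$
K_i=\frac{A_iN_i}{c_1},\quad a_i=\frac{A_in_0}{c_1},\quad \alpha_i=\frac{\gamma_i}{c_1},\quad \beta_i=\frac{\delta_in_0}{c_1},\quad \kappa=\frac{c_2}{c_1},\quad g=\frac{G}{c_1n_0}.
$$

The scaled densities $u=(x,y_1,\dots,y_N,z)$ satisfy

$$
\begin{aligned}
\dot x&=g-x-\sum_iR_i, \qquad R_i=(K_i-a_iy_i)x-\alpha_iy_i,\\
\dot y_i&=R_i-\beta_iy_iz,\\
\dot z&=g-\kappa z-\sum_i\beta_iy_iz .
\end{aligned}\tag{2}
$$

All constants are positive, and $g\ge0$ is piecewise continuous but need not be bounded on $[0,\infty)$. The physical region is the closed convex set

$$\Omega=\{x\ge0,\ z\ge0,\ 0\le y_i\le K_i/a_i\}.$$

The vector field never points out of $\Omega$, and $x+\sum y_i+z$ grows at a rate of at most $2g$. Solutions therefore stay in $\Omega$ and exist for all $t\ge0$.

Shahverdiev [2] considered the case $N=1$, $a_1=1$, $K_1=k$ with constant $g$, taking it to be chaotic for $k\approx833$, $\alpha_1\approx550$, $\beta_1=0.4$, $\kappa=0.01$. He argued that it can be synchronized by the replica method of Pecora and Carroll [3], in which one variable drives a copy of the remaining equations. He also applied the nonreplica method of Ding and Ott [4], which adds feedback gains. His argument rests on the eigenvalues of the instantaneous Jacobian. It gives no rates, and such eigenvalues do not in general determine the stability of a time-dependent system [5].

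The qualitative picture can be obtained from other work. Serfaty de Markus [6] studied chaos produced by numerical integration of this stiff model. After reversal of the sign of $z$, the system with $N=1$ is cooperative and tridiagonal, a class whose bounded solutions converge by Smillie's theorem [7]. For every $N$ the Jacobian is then compartmental [8]. Weighted $\ell^1$ norms are an established tool for such matrices [9–12], and I use that tool below. The closest general results [11,13] give contraction and entrainment on compact sets, with rates that depend on the set and on the bounds of the kinetic coefficients. So I do not claim the absence of chaos as a new phenomenon. What I have not found in earlier work is the exact worst-case rate over all illuminations, or a sharp comparison of it with the dark decay rate.

The present paper supplies both. Number the levels so that $\alpha=\alpha_1$ is the smallest emission rate, and let $K=\sum K_i$. Define $\mu$ and $\nu$ as the unique roots in $(0,\min(1,\alpha))$ of

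$$
\frac{1-\mu}{\mu}=\frac{K}{\alpha-\mu},\qquad \frac{1-\nu}{\nu}=\sum_i\frac{K_i}{\alpha_i-\nu}.\tag{3}
$$

Then $\mu\le\nu$, with equality for $N=1$. We shall see that $\tau_n=1/\nu$ and $\tau_p=1/\kappa$ are the dark decay times of electrons and holes. Put $\lambda_*=\min(\kappa,\mu)$. The *relaxation rate* of a steady or periodic solution means minus its largest Lyapunov exponent, and the *relaxation time* is the reciprocal. The results are as follows.

**(A) Arbitrary light.** *Any two solutions in $\Omega$ with the same illumination approach each other at least as fast as $e^{-\lambda_*t}$. For one trap level this rate is attained in the dark.*

**(B) Steady light.** *For every $N$ and every constant $g$, the relaxation time satisfies*

$$
\tau\le\max\Big\{\tau_n,\ \tau_p+\frac{\tau_n-1}{4}\Big\}<\frac54\max(\tau_n,\tau_p).\tag{4}
$$

*For every $\tau_n>1$ and $\tau_p>0$, the middle expression is the supremum of $\tau$ over two-level systems with these dark times. In particular $5/4$ is the best constant.*

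**(C) Modulated light.** *Let $N\ge2$ and $\kappa>1$, and fix any $K_i,\alpha_i$. For every $\varepsilon>0$ there are $a_i,\beta_i>0$ and a periodic illumination with relaxation rate at most $\lambda_*+\varepsilon$. Consequently periodic light can lengthen the dark relaxation time by an arbitrarily large factor.*

The *guaranteed rate* of a synchronization scheme is the supremum of the $\lambda$ for which its error satisfies $|e(t)|\le Ce^{-\lambda t}|e(0)|$, with one $C$ for all illuminations and all admissible initial states. The drive and the response receive the same light.

**(D) Synchronization.** *The guaranteed rates of the replica schemes driven by $x$, by $(y_1,\dots,y_N)$ and by $z$ are exactly*

$$\min(\alpha,\kappa),\qquad \min(1,\kappa),\qquad \nu,$$

*respectively. No receiver of any kind driven by $z$ can guarantee more than $\nu$, and none driven by $x$ and the $y_i$ more than $\kappa$. For the nonreplica scheme of [2], the best guaranteed rate over all gains is exactly $\min(1,\kappa)$.*

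We begin with the equation for the difference of two solutions $u,\hat u$ of (2). Put

$$v=(v_x,v_i,v_z)=(\hat x-x,\ \hat y_i-y_i,\ z-\hat z),$$

with the sign of the last component reversed. The right side of (2) is quadratic, so $\dot v=Jv$ holds exactly, where the Jacobian $J$ is evaluated at the midpoint $(u+\hat u)/2\in\Omega$. Explicitly,

$$
\begin{aligned}
(Jv)_x&=-v_x-\sum_i(P_iv_x-E_iv_i),\\
(Jv)_i&=P_iv_x-E_iv_i-\beta_izv_i+\beta_iy_iv_z,\\
(Jv)_z&=-\kappa v_z+\sum_i(\beta_izv_i-\beta_iy_iv_z),
\end{aligned}\tag{5}
$$

with $P_i=K_i-a_iy_i\in[0,K_i]$ and $E_i=\alpha_i+a_ix\ge\alpha_i$. The same matrix, evaluated on a solution, gives the variational equation.

The off-diagonal entries of $J$ are nonnegative, so $v\ge0$ is preserved. Moreover, for any constant positive weights $w$,

$$
\frac{d}{dt}\sum_l w_l|v_l|\le\sum_l(J^Tw)_l\,|v_l|\quad\text{almost everywhere},\tag{6}
$$

with equality when $v\ge0$. The coefficients are

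$$
\begin{aligned}
(J^Tw)_x&=-w_x+\sum_iP_i(w_i-w_x),\\
(J^Tw)_i&=E_i(w_x-w_i)+\beta_iz(w_z-w_i),\\
(J^Tw)_z&=-\kappa w_z+\sum_i\beta_iy_i(w_i-w_z).
\end{aligned}\tag{7}
$$

Choose $w_x=\omega:=1-\mu/\alpha$ and $w_i=w_z=1$, and call the resulting norm $\|\cdot\|$. This choice removes every term containing $\beta_i$. By (3), $K(1-\omega)=(1-\mu)\omega$. Hence

$$
(J^Tw)_x\le-\mu\omega,\qquad (J^Tw)_i=-E_i\mu/\alpha\le-\mu,\qquad (J^Tw)_z=-\kappa .
$$

We may also let $\hat u(t)\in\Omega$ satisfy (2) only up to an additive defect $d(t)$. Then (6) gives

$$
\|\hat u(t)-u(t)\|\le e^{-\lambda_*t}\|\hat u(0)-u(0)\|+\int_0^te^{-\lambda_*(t-s)}\|d(s)\|\,ds .\tag{8}
$$

Neither the norm nor the exponent depends on $g$, $a_i$ or $\beta_i$.

By the contraction mapping theorem, a periodic $g$ produces a unique, globally attracting periodic solution, and a constant $g$ produces a unique, globally attracting steady state. All Lyapunov exponents are at most $-\lambda_*$. Thus the chaos assumed in [2] does not occur in $\Omega$ for any parameter values.

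In the dark the steady state is $u=0$. There $J$ splits into the eigenvalue $-\kappa$ and an irreducible $(x,y)$ block. By (3) and (7), this block has the positive left eigenvector

$$
w_x=1,\qquad w_i=\frac{\alpha_i}{\alpha_i-\nu}>1,\tag{9}
$$

with eigenvalue $-\nu$. By the Perron–Frobenius theorem this is its dominant eigenvalue. The dark relaxation rate is therefore $\min(\kappa,\nu)$, which equals $\lambda_*$ for $N=1$. This proves (A).

Next we linearize about the steady state for constant $g>0$. The charge $x+\sum y_i-z$ has derivative $\kappa z-x$, so at the steady state

$$
x=\kappa z>0,\qquad y_i=\frac{K_ix}{D_i},\qquad P_i=\frac{K_i(\alpha_i+b_i)}{D_i},
$$

where $b_i=\beta_iz$ and $D_i=\alpha_i+a_ix+b_i$. Now $J$ is irreducible, and its dominant eigenvalue $-\lambda=-1/\tau$ has a positive eigenvector. Normalize it by $v_x=1$ and put $r=\kappa v_z>0$. The middle rows of (5) give

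$$
v_i=\frac{K_i(\alpha_i+b_i+rb_i)}{D_i(D_i-\lambda)}.\tag{10}
$$

The sum of all rows gives $1+\kappa v_z=\lambda(1+v_z+\sum v_i)$. This shows that $\lambda\le\max(1,\kappa)$, and it can be written as

$$
1-\lambda+r\Big(1-\frac\lambda\kappa\Big)=\lambda\sum_i\frac{K_i(\alpha_i+b_i)}{D_i(D_i-\lambda)}+r\lambda\sum_i\frac{K_ib_i}{D_i(D_i-\lambda)}.\tag{11}
$$

If $\lambda\ge\nu$, then $\tau\le\tau_n$. Suppose instead that $\lambda<\nu$, and put

$$\theta=\tau_n-1=\sum_i\frac{K_i}{\alpha_i-\nu}.$$

The first sum in (11) is at most $\theta$, and $\lambda\theta<\nu\theta=1-\nu<1-\lambda$. The second sum is at most $\theta/4$, because

$$
D_i(D_i-\lambda)\ge(\alpha_i-\nu+b_i)^2\ge4b_i(\alpha_i-\nu).
$$

So (11) forces $1-\lambda/\kappa<\lambda\theta/4$, that is, $\tau<\tau_p+\theta/4$. This proves (4), which also holds for $g=0$.

To see that (4) is sharp, fix $\tau_n$ and $\tau_p$. Take two levels depending on a large parameter $s$:

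$$
\alpha_1=\beta_1=s,\quad K_1=(s-\nu)\Big(\theta-\frac{s^2}{s^3-\nu}\Big)\sim\theta s;\qquad K_2=s^2,\quad\alpha_2=s^3,\quad\beta_2=s^4 .
$$

The dark times are then exactly the prescribed ones. The point $z=1$, $x=\kappa$, $y_i=K_i\kappa/D_i$ is the steady state for $g=\kappa+\sum\beta_iy_i$. Its eigenvalues are continuous in $a_i\ge0$, so it suffices to compute at $a_i=0$.

The first row of (5) then reads $1+K-\lambda=\sum\alpha_iv_i$. For large $s$ the left side is at least $s^2$, while by (10) the right side is $O(s)(1+r)$. Hence $r\to\infty$. The first sum in (11) stays bounded and the second tends to $\theta/4$. Dividing (11) by $r$ yields $\tau\to\tau_p+\theta/4$.

When $\tau_n$ is the larger entry of the maximum in (4), it is attained in the dark. Finally, $\tau_n=\tau_p\to\infty$ gives the ratio $5/4$. This proves (B).

We now turn to modulated light, with $N\ge2$ and $\kappa>1$, so that $\lambda_*=\mu$. A strong pulse will leave behind a large excess of electrons. While this excess decays, the light holds the hole density at a low level. A perturbation captured by any trap is then passed through the holes to level 1, which emits most slowly. The proof has three steps.

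*Step 1: an auxiliary periodic orbit.* Put $c=\min\{1,(K-K_1)/2\}$. Since $\kappa>1$, we can fix $\sigma>0$ with

$$
\tfrac12e^{(\kappa-1)\sigma-1}\ge1+1/c .
$$

Let $L>0$ and $M>e^{\kappa\sigma}$ be parameters, and put $Z=Me^{-\kappa\sigma}$ and $T=\sigma+3+L$. Define a continuous $T$-periodic function $\zeta\ge1$ in four pieces:

- on $[0,1]$ it rises linearly from $1$ to $M$;
- on $[1,1+\sigma]$ it equals $Me^{-\kappa(t-1)}$;
- on $[1+\sigma,2+\sigma]$ it falls linearly from $Z$ to $1$;
- on $[2+\sigma,T]$ it equals $1$.

With $f=\dot\zeta+\kappa\zeta$, consider the linear system

$$
\dot X=f-(1+K_1)X+(\alpha+\zeta)Y,\qquad \dot Y=K_1X-(\alpha+\zeta)Y,\tag{12}
$$

and put $h=f+Y\zeta$. Then

$$\dot X=h-(1+K_1)X+\alpha Y,\qquad \dot\zeta=h-\kappa\zeta-Y\zeta .$$

We claim that nonnegative initial data give $X,Y\ge0$ and $h\ge-cX$ on $[0,T]$. As long as $Y\ge0$, the sum $S=X+Y$ satisfies $\dot S=f-X\ge f-S$.

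On the first piece $f\ge M$, and on the second $f=0$. So the claim holds on both, with

$$X(1+\sigma)>0,\qquad S(1)\ge M/2,\qquad S(1+\sigma)\ge Me^{-\sigma}/2 .$$

On the third piece $f\ge-Z$. As long as $X>0$ we have $Y\ge0$, and therefore

$$
S\ge\tfrac12Me^{-\sigma-1}-Z\ge Z/c,\qquad h+cX\ge-Z+cS\ge0 .
$$

It follows that $\dot X\ge-(1+K_1+c)X$, so $X$ cannot reach zero. On the fourth piece $f=\kappa>0$, and the claim is proved.

On the fourth piece we also have $S\ge Ze^{-L-1}$ and $\dot Y=K_1S-(K_1+\alpha+1)Y$. Hence

$$
Y\ge C_0Ze^{-L-1}\quad\text{on } I=[T-L,T],\tag{13}
$$

where $C_0>0$ depends only on $K_1$ and $\alpha$.

The period map of (12) is affine and preserves the closed positive quadrant. Its linear part is a nonnegative matrix with both column sums below $1$. Indeed, for $f=0$ and nonzero nonnegative data, $\dot S=-X<0$ for all $t>0$. The map thus has a fixed point in the quadrant. From now on $(X,Y)$ denotes the corresponding periodic solution.

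*Step 2: a nearby solution of (2).* For large $B$, take $\beta_1=1$, $\beta_j=B$ for $j\ge2$, and $a_i=1/B$ for all $i$. Define $\hat u$ and the illumination by

$$
\hat x=X,\quad\hat y_1=Y,\quad\hat y_j=\frac{K_jX}{\alpha_j+B\zeta},\quad\hat z=\zeta,\qquad g=h+\sum_{j\ge2}B\zeta\hat y_j .
$$

Let $\bar\alpha=\max\alpha_i$. For $B\ge\bar\alpha$ we have $g\ge h+(K-K_1)X/2\ge0$, so the illumination is admissible. For large $B$ we also have $\hat u\in\Omega$.

Substitution shows that $\hat u$ satisfies (2) except for the terms $a_i\hat y_iX$ and the derivatives $d\hat y_j/dt$, $j\ge2$. For fixed $L$ and $M$ these are uniformly $O(1/B)$. The constants in (8) do not depend on $B$. Letting $t\to\infty$ there, we find that the true periodic solution $u$ satisfies $\sup_t\|u-\hat u\|=O(1/B)$. On $I$ this gives

$$
z=1+O(1/B),\quad y_1=Y+O(1/B),\quad y_j=O(1/B)\ \ (j\ge2),
$$

$$
P_i=K_i+O(1/B),\qquad E_i=\alpha_i+O(1/B).
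$$

*Step 3: the Floquet exponent.* Fix $\delta=\min\{1/4,\ \varepsilon/8,\ \varepsilon\omega/(8K)\}$. Put $\omega_0=\min(\omega,1/2)$, and choose $L$ so large that

$$\omega_0e^{-\kappa(\sigma+3)}\ge e^{-\varepsilon L/2}.$$

Next, using (13), choose $M$ so large that $Y\ge1+\kappa/\delta$ on $I$. The number $B$ is chosen last. Take the weights

$$
w_x=\omega,\qquad w_1=1,\qquad w_z=1-\delta,\qquad w_j=1-\delta-2\bar\alpha/B\quad(j\ge2).
$$

For large $B$ they lie in $[\omega_0,1]$, and along $u$ on $I$ formula (7) gives

$$
\begin{aligned}
(J^Tw)_x&\ge-\mu\omega-\delta K-O(1/B),\\
(J^Tw)_1&\ge-\mu-\delta-O(1/B),\\
(J^Tw)_j&\ge-E_j+2\bar\alpha z\ge0,\\
(J^Tw)_z&\ge-\kappa+\delta y_1-2\bar\alpha\sum_{j\ge2}y_j\ge0 .
\end{aligned}
$$

Thus $J^Tw\ge-(\mu+\varepsilon/2)w$ on $I$ once $B$ is large enough.

Let $v\ge0$ solve the variational equation, and let $|v|_1$ be the sum of its components. At all times,

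$$\frac{d}{dt}|v|_1=-v_x-\kappa v_z\ge-\kappa|v|_1 .$$

Use this on $[0,T-L]$, and the equality case of (6) on $I$. The result is

$$
|v(T)|_1\ge\omega_0e^{-\kappa(\sigma+3)}e^{-(\mu+\varepsilon/2)L}|v(0)|_1\ge e^{-(\mu+\varepsilon)T}|v(0)|_1 .
$$

The monodromy matrix is therefore nonnegative, with all column sums at least $e^{-(\mu+\varepsilon)T}$. Its spectral radius obeys the same lower bound, so the relaxation rate is at most $\mu+\varepsilon$.

For the last assertion of (C), take $K_1=\alpha_1=1$, $K_2=s$, $\alpha_2=s^2$. Then $\mu<1/(1+s)\to0$ as $s\to\infty$, whereas the dark rate $\nu$ tends to $(3-\sqrt5)/2$. This proves (C).

The condition $\kappa>1$ was needed to recreate the electron excess in every period. For any $\kappa$ we may instead put $\zeta\equiv1$ and start (12) with $X(0)$ large, so that $Y\ge1+\kappa/\delta$ on $I=[1,1+L]$. Step 2, applied to the solution with $u(0)=\hat u(0)$, and the weights of Step 3 then give

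$$|v(1+L)|_1\ge\omega_0e^{-(\mu+\varepsilon/2)L}|v(1)|_1$$

for nonnegative $v$, with $L$ arbitrarily large. The rate $\kappa$ is attained in the dark. So for all $N$, $K_i$, $\alpha_i$ and $\kappa$, the exponent in (8) cannot be increased, even at the cost of a prefactor independent of $a_i$ and $\beta_i$.

We come to synchronization by the replica method. The response starts in the physical region and remains there. Its error obeys (5), with the rows and columns of the driving variables deleted.

First let $x$ be the driver. The column sums of the remaining matrix are $-E_i\le-\alpha$ and $-\kappa$. The error therefore decays at the rate $\min(\alpha,\kappa)$ in the unweighted $\ell^1$ norm. If the drive rests at the origin in the dark, an error in $y_1$ alone decays as $e^{-\alpha t}$, and an error in $z$ alone as $e^{-\kappa t}$. So the rate is exact.

If the $y_i$ are the drivers, the errors decouple:

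$$
\dot v_x=-\Big(1+\sum_iP_i\Big)v_x,\qquad \dot v_z=-\Big(\kappa+\sum_i\beta_iy_i\Big)v_z .
$$

The rate is at least $\min(1,\kappa)$, and the dark state shows that it is at most $\kappa$. To see that it is at most $1$, take

$$
g=0,\qquad z\equiv0,\qquad y_i(0)=K_i/a_i,\qquad x(0)\to\infty .\tag{14}
$$

Then $x(t)\ge x(0)e^{-(1+K)t}$, $P_i(0)=0$ and $\dot P_i\le\alpha_iK_i-a_ixP_i$. Hence $P_i\to0$ uniformly on bounded time intervals, and $v_x(t)/v_x(0)\to e^{-t}$.

If $z$ is the driver, use the weights (9). For the remaining matrix, the weighted column sums are

$$
-1+\sum_iP_i(w_i-1)\le-\nu,\qquad E_i(1-w_i)-\beta_izw_i\le-\nu w_i .
$$

So the error decays at the dark electron rate $\nu$ under every illumination. In particular, hole driving removes the slowing found in (C).

No other receiver can guarantee more. For $g=0$ and $z(0)=0$, the signals $g$ and $z$ vanish identically, whatever $x(0)$ and $y_i(0)$ may be. The quantity $W=x+\sum w_iy_i$ satisfies

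$$
\dot W=-\nu W-\sum_i(w_i-1)a_ixy_i .
$$

Thus $-\nu W-CW^2\le\dot W\le-\nu W$ for some constant $C$. If $W(0)>0$, it follows that $We^{\nu t}$ has a positive limit. A receiver gives the same output for this solution and for the zero solution, so it cannot be within $o(e^{-\nu t})$ of both. The same reasoning applied to the dark solutions $x=y_i=0$, $z=z(0)e^{-\kappa t}$ gives the ceiling $\kappa$ for receivers driven by $x$ and the $y_i$.

Finally, consider the nonreplica response of [2], where $N=1$, $a_1=1$ and $K_1=k$. It consists of a copy of all three equations, with the measured $y$ inserted in the right sides and with added terms $s_l(y_{nr}-y)$, $l=1,2,3$. Writing $\beta=\beta_1$, its error satisfies

$$
\dot e=\begin{pmatrix}-(1+k-y)&s_1&0\\ k-y&s_2&-\beta y\\0&s_3&-(\kappa+\beta y)\end{pmatrix}e .\tag{15}
$$

Since $0\le y\le k$, we have

$$
\frac{d}{dt}|e|_1\le-|e_x|+(s_2+|s_1|+|s_3|)\,|e_y|-\kappa|e_z| .
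$$

The explicit condition

$$
s_2+|s_1|+|s_3|\le-\min(1,\kappa)\tag{16}
$$

therefore gives global synchronization at the rate $\min(1,\kappa)$, for every illumination.

No choice of gains does better. If the drive rests at the origin, then $e=(0,0,e^{-\kappa t})$ solves (15). For the drives (14), $y\to k$ uniformly on bounded intervals. By continuous dependence, the solution of (15) with $e(0)=(1,0,0)$ then tends to $(e^{-t},0,0)$. This completes the proof of (D).

For the parameters used in [2], formula (3) gives $\mu=\nu\approx0.40$, while $\kappa=0.01$. Two uncoupled samples under the same light already synchronize at the rate $0.01$. No scheme driven by $x$ or $y$ can improve this guarantee. Replica driving by the holes raises it about fortyfold, and is optimal among all receivers driven by $z$.

In summary, the synchronization claims of [2] have been replaced by global estimates with exact rates, for any number of trap levels in the replica case and for arbitrary illumination. With one level, light never slows the relaxation. With two or more, steady light can slow it by at most the sharp factor $5/4$, whereas periodic light can slow it without bound, down to the rate $\lambda_*$. One case is left open: for $N\ge2$ and $\mu<\kappa\le1$, the exponent in (8) is optimal in the uniform sense proved above, but I have not determined the smallest relaxation rate of a periodic solution.
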